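\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\title{Non-abelian fundamental groups of unirational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1977 Shioda showed that a unirational surface in positive characteristic need not be simply connected. His example has a cyclic fundamental group. In this paper we determine all groups that occur, in some characteristic, as the fundamental group of a unirational surface not of general type: they are the finite cyclic and dihedral groups, $A_4$, $S_4$ and $A_5$. We also show that surfaces of general type give infinitely many further groups. As a consequence, unirational surfaces with non-abelian fundamental group exist in every positive characteristic $p\not\equiv 1 \pmod{12}$.
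\end{abstract}

\noindent
AMS: 14M20, 14F35, 14J27, 14G17

\section{Introduction}

Let $k$ be an algebraically closed field. By a surface we mean a smooth, connected, projective surface over $k$. A surface $X$ is called unirational if there is a dominant rational map $\PP^2\dashrightarrow X$. In characteristic zero such a surface is rational by Castelnuovo's criterion, so its \'etale fundamental group $\pi_1(X)$ is trivial. Serre \cite{Se} proved that smooth projective unirational varieties in characteristic zero are simply connected in every dimension.

In characteristic $p>0$ there are unirational surfaces that are not rational, as Zariski discovered \cite{Za}. An important example, due to Shioda \cite{Sh1}, is the Hermitian surface
$$\mathcal H_q:\quad x_0^{q+1}+x_1^{q+1}+x_2^{q+1}+x_3^{q+1}=0,$$
where $q$ is a power of $p$. Other examples are the supersingular Kummer surfaces \cite{Sh3} and the elliptic surfaces studied by Katsura \cite{Ka}.

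The fundamental group of a unirational surface is still finite \cite{Se,SGA1}, and its order is prime to $p$ by results of Crew \cite{Cr} and Ekedahl \cite{Ek}. It can be nontrivial. Indeed, Shioda observed in \cite{Sh2} that the Godeaux surface, whose fundamental group has order five, is unirational if $p\equiv 2,3,4\pmod 5$. Unirational Enriques surfaces in odd characteristic give the group of order two. This raises the problem of which finite groups occur. In all earlier examples known to us the group is cyclic.

Over the complex numbers, non-cyclic finite fundamental groups are found among elliptic surfaces with three multiple fibres, see Dolgachev \cite{Do}. In characteristic $p$, multiple fibres can be prescribed by the theory of Ogg \cite{Og} and Shafarevich \cite{Sha}. The difficulty is to do this without losing unirationality. For this we use the Galois subcovers
$$y^d=t^q-t,\qquad d\in\{2,3\},\quad d\mid q+1,$$
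of the Hermitian curve. They have many automorphisms, and their Jacobians are supersingular.

We call a finite group \emph{polyhedral} if it is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$. The Klein four-group counts as dihedral. In this paper we show that the groups arising from unirational surfaces not of general type are exactly the polyhedral ones (Corollary \ref{cor:classification}). A polyhedral group $G$ occurs in characteristic $p$ as soon as some power of $p$ is congruent to $-1$ modulo $2|G|$ or modulo $3|G|$ (Theorem \ref{thm:polyhedral}). In particular, the fundamental group of a unirational surface can be a non-abelian simple group, even if the geometric genus $p_g$ is zero (see Table \ref{tab:elliptic}).

For surfaces of general type we do not obtain a classification, but we prove that the list of groups is strictly larger (Theorem \ref{thm:frobenius} and Table \ref{tab:hermitian}). We also leave open which groups occur in a fixed characteristic. The paper has two further sections: section two treats surfaces that are not of general type, and section three treats quotients of $\mathcal H_q$.

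\section{Surfaces that are not of general type}

From now on $k$ has characteristic $p>0$, and $\mu_n\subset k^*$ is the group of $n$-th roots of unity. In this section we first restrict the possible groups and then realize all that remain. We begin by recalling what is known in general, see \cite[Expos\'e XI]{SGA1} and \cite{Cr,Ek}.

\begin{theorem}\label{thm:known}
Let $X$ be a unirational surface. Then $\pi_1(X)$ is finite of order prime to $p$, and every connected finite \'etale cover of $X$ is unirational.
\end{theorem}

Together with the classification of surfaces in characteristic $p$, for which we refer to \cite{BM}, this gives the following restriction.

\begin{proposition}\label{prop:necessary}
If $X$ is a unirational surface that is not of general type, then $\pi_1(X)$ is polyhedral.
\end{proposition}
\begin{proof}
Since the fundamental group is a birational invariant, we may assume that $X$ is minimal. Write $G=\pi_1(X)$ and let $Y\to X$ be the universal cover. By Theorem \ref{thm:known}, all connected \'etale covers of $X$ are unirational and have $b_1=0$. We distinguish three cases according to the Kodaira dimension.

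Case 1, $\kappa(X)=-\infty$. Then $X$ is rational and $G$ is trivial.

Case 2, $\kappa(X)=0$. Each of $X$ and $Y$ is a K3 surface or an Enriques surface. Hence $|G|=\chi(\cO_Y)/\chi(\cO_X)\le 2$.

Case 3, $\kappa(X)=1$. Then $Y$ is minimal with $\kappa(Y)=1$. Its pluricanonical maps define a fibration $f$ whose general fibre is a smooth curve of genus one or a cuspidal rational curve. The base is $\PP^1$, because $Y$ is unirational. As $f$ is canonical, $G$ acts on the base. Finite subgroups of $\PGL(2,k)$ of order prime to $p$ are polyhedral, so it is enough to show that this action is faithful.

Suppose that $g\in G$ has prime order $\ell$ and acts trivially on the base. Since $g$ has no fixed point on $Y$, the general fibre has no cusp, and $g$ acts on it as a translation. Therefore $g$ acts trivially on the torsion-free sheaf $f_*\omega_Y$, and hence on $H^0(Y,\omega_Y)$. Let $h:Y\to Y'=Y/\langle g\rangle$ be the quotient map. Because $\ell\ne p$, there is a line bundle $L$ of order $\ell$ on $Y'$ such that
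$$h_*\omega_Y=\bigoplus_{i=0}^{\ell-1}\omega_{Y'}\otimes L^i$$
is the decomposition into eigensheaves. We obtain $H^0(Y',\omega_{Y'}\otimes L^{-1})=0$, that is, $H^2(Y',L)=0$. Also $H^0(Y',L)=0$, and thus $\chi(L)\le 0$. On the other hand $K_{Y'}^2=0$ and $b_1(Y')=0$, so Riemann--Roch and Noether's formula give
$$\chi(L)=\chi(\cO_{Y'})=\frac{2+b_2(Y')}{12}>0.$$
This is a contradiction.
\end{proof}

For the converse we need a simply connected unirational surface on which a given polyhedral group acts freely. The surface is described in the next subsection, and the action in the one after it.

\subsection{A simply connected unirational elliptic surface}

For the rest of this section, let $d\in\{2,3\}$, let $q$ be a power of $p$ with $d\mid q+1$, and let $\varepsilon\in k^*$ have order $d$. Let $C$ be the smooth projective curve given by
$$y^d=t^q-t,$$
with the automorphism $\sigma(t,y)=(t,\varepsilon y)$. The map $t:C\to C/\langle\sigma\rangle=\PP^1$ is branched exactly over $\PP^1(\F_q)$, and $C$ has genus $\gamma=(d-1)(q-1)/2\ge1$. The curve $C$ is a quotient of the Hermitian curve, which is supersingular \cite{SK}. Hence the Jacobian $J$ of $C$ is isogenous to a power of a supersingular elliptic curve.

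We also fix a supersingular elliptic curve $E$ with an automorphism of order $d$, again denoted by $\sigma$. If $d=2$, we take any supersingular $E$ and $\sigma=-1$. If $d=3$, then $p\equiv2\pmod 3$, and we take $E:v^2+v=u^3$ with $\sigma(u,v)=(\varepsilon u,v)$. In both cases $\sigma$ multiplies the invariant differential $\omega_E$ by $\varepsilon$. The quotients of $C$ and $E$ by $\sigma$ are rational, so
$$N:=1+\sigma+\cdots+\sigma^{d-1}$$
is zero on $J$ and on $E$.

Let $M$ be the abelian group of all morphisms $C\to E$. We let $\sigma$ act on $M$ by $\psi\mapsto\sigma\circ\psi\circ\sigma^{-1}$. Supersingularity enters through the next lemma.

\begin{lemma}\label{lem:maps}
The following statements hold.
\begin{enumerate}
\item Let $m$ be prime to $p$ and let $T\to C$ be an \'etale $E[m]$-torsor. Then there is a morphism $\varphi:T\to E$ with $\varphi(\tau+a)=\varphi(\tau)+a$ for all $\tau\in T$ and $a\in E[m]$.
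\item $H^1(\langle\sigma\rangle,M)=0$.
\item There is a non-constant morphism $C\to E$ commuting with $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $C$ in $J$ using a fixed point of $\sigma$. This gives a $\sigma$-stable decomposition $M=E(k)\oplus\Lambda$, where $\Lambda=\Hom(J,E)$. Since $J$ is isogenous to $E^\gamma$, the group $\Lambda$ is free of rank $4\gamma$.

Pulling back the torsor $[m]:E\to E$ defines a homomorphism $M\to H^1(C,E[m])$ with kernel $mM$. Both $M/mM=\Lambda/m\Lambda$ and $H^1(C,E[m])$ have order $m^{4\gamma}$, so this homomorphism is surjective. Thus $T$ is isomorphic to $\{(x,e)\in C\times E:\psi(x)=me\}$ for some $\psi\in M$. The second projection is the map required in the first item.

The natural map $\Lambda\otimes\Z_d\to\Hom(T_dJ,T_dE)$, where $T_d$ denotes the $d$-adic Tate module, is injective with torsion-free cokernel \cite[Section 19]{Mu}. Comparing ranks, we see that it is an isomorphism. Both Tate modules are nonzero free modules over the discrete valuation ring $R=\Z_d[\langle\sigma\rangle]/(N)$. Therefore $\Lambda^\sigma\otimes\Z_d=\Hom_R(T_dJ,T_dE)\neq0$, which proves the third item.

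Finally, $H^1(\langle\sigma\rangle,E(k))=0$, because $\sigma-1$ is surjective on $E(k)$. The group $H^1(\langle\sigma\rangle,\Lambda)$ is killed by $d$, and hence equals
$$H^1(\langle\sigma\rangle,\Lambda\otimes\Z_d)=\Ext^1_{\Z_d[\langle\sigma\rangle]}(T_dJ,T_dE).$$
An extension of $T_dJ$ by $T_dE$ is torsion-free and is killed by $N^2=dN$, so it is killed by $N$. It is then an extension of free $R$-modules, and it splits. This proves the second item.
\end{proof}

Let $\sigma$ act diagonally on $C\times E$, and let $Y$ be the minimal resolution of $(C\times E)/\langle\sigma\rangle$. The parametrization in the next proof is the one underlying Shioda's results on Fermat and Kummer surfaces \cite{Sh1,Sh3}.

\begin{proposition}\label{prop:Y}
The surface $Y$ is unirational and simply connected. Moreover, $H^1(Y,\cO_Y)=0$ and $\chi(\cO_Y)=(q+1)/d$.
\end{proposition}
\begin{proof}
By the third item of Lemma \ref{lem:maps}, $Y$ is dominated by $(C\times C)/\langle\sigma\rangle$. The function field of the latter is $k(s,t,z)$, where $z$ is the ratio of the two $y$-coordinates and
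$$z^d(t^q-t)=s^q-s.$$
Put $w=z^{1/q}$ and $v=w^dt-s$. Then $v^q=z^dt^q-s^q=z^dt-s$, and so
$$z=w^q,\qquad t=\frac{v^q-v}{w^{dq}-w^d},\qquad s=w^dt-v.$$
Hence $k(s,t,z)\subseteq k(v,w)$, and $Y$ is unirational.

The singularities of $(C\times E)/\langle\sigma\rangle$ are tame cyclic quotient singularities. They are rational and are resolved by chains of smooth rational curves. The first projection induces an elliptic fibration $f:Y\to\PP^1$, and $C\times\{0\}$ gives a section of $f$. The fibre $F=f^{-1}(0)$ is supported on the curve $E/\langle\sigma\rangle\cong\PP^1$ together with some exceptional chains, each attached to it at one point. Thus $F$ is simply connected.

Let $Y'\to Y$ be a connected \'etale cover of degree $e$, and let $Y'\to B\to\PP^1$ be the Stein factorization. The section of $f$ lifts to $Y'$, because $\PP^1$ is simply connected. So the finite map from the irreducible normal curve $B$ to $\PP^1$ has a section, and is an isomorphism. It follows that the preimage of $F$ in $Y'$ is connected. As it consists of $e$ disjoint copies of $F$, we get $e=1$.

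Since the singularities are rational and $p\ne d$, we have
$$H^i(Y,\cO_Y)=H^i(C\times E,\cO_{C\times E})^\sigma.$$
For $i=1$ this is zero, as $C/\langle\sigma\rangle$ and $E/\langle\sigma\rangle$ are rational. For $i=2$ it is dual to the space of invariant regular $2$-forms. A basis of that space is given by
$$\frac{t^j\,dt}{y}\wedge\omega_E,\qquad 0\le j\le\frac{q+1}{d}-2.$$
The formula for $\chi(\cO_Y)$ follows.
\end{proof}

\subsection{Free actions of polyhedral groups}

Let $G$ be a polyhedral group of order $n$, and assume that $dn\mid q+1$. We let $G$ act on $\PP^1$, then on $C$, and finally on $C\times E$.

\begin{lemma}\label{lem:line}
There is an embedding $G\subset\PGL(2,k)$ such that $G$ preserves $\PP^1(\F_q)$ and acts freely on it.
\end{lemma}
\begin{proof}
Suppose that $G$ is cyclic or dihedral. A M\"obius transformation carries $\PP^1(\F_q)$ to $\mu_{q+1}$, so we may work with the latter set. In the cyclic case we take the maps $t\mapsto\zeta t$ with $\zeta\in\mu_n$. In the dihedral case we take the maps $t\mapsto\zeta t$ and $t\mapsto\zeta\xi/t$, where $\zeta\in\mu_{n/2}$ and $\xi$ is a fixed generator of $\mu_{q+1}$. Here $\zeta$ is a square in $\mu_{q+1}$ and $\xi$ is not, so $t^2=\zeta\xi$ has no solution in $\mu_{q+1}$.

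If $G$ is $A_4$, $S_4$ or $A_5$, then $q\equiv-1$ modulo $12$, $24$ or $60$, respectively. By Dickson's theorem \cite[II.8.27]{Hu}, $G$ is a subgroup of $\PSL(2,q)$. The stabilizer in $\PSL(2,q)$ of a point of $\PP^1(\F_q)$ has order $q(q-1)/2$. This is prime to $q+1$, since $q\equiv3\pmod4$, and hence prime to $n$.
\end{proof}

\begin{lemma}\label{lem:curve}
The action of $G$ on $\PP^1$ lifts to an action on $C$ that commutes with $\sigma$ and has the following properties.
\begin{enumerate}
\item The automorphism induced by $\sigma$ on $C_0=C/G$ has a fixed point, and none of its fixed points is a branch point of $C\to C_0$.
\item If $g\in G\setminus\{1\}$ and $g\sigma^i$ has a fixed point on $C$, then $\sigma^i=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a generator $u$ of the field $k(t)^G$ without poles in $\PP^1(\F_q)$. The set $\PP^1(\F_q)$ consists of $r=(q+1)/n$ free orbits, on which $u$ takes distinct values $u_1,\dots,u_r$. The function $\prod_i(u-u_i)$ has simple zeros at the points of $\PP^1(\F_q)$ and no other zeros. Its pole orders are multiples of $r$, hence of $d$. Its divisor is therefore congruent modulo $d$ to that of $t^q-t$, and the ratio of the two functions is a $d$-th power in $k(t)$. Consequently $k(C)=k(t,y_0)$, where
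$$y_0^d=\prod_{i=1}^r(u-u_i)$$
and $\sigma$ multiplies $y_0$ by $\varepsilon$. We lift the action of $G$ by letting it fix $y_0$.

Then $k(C_0)=k(u,y_0)$, so the fixed points of $\sigma$ on $C_0$ are the points above $u_1,\dots,u_r$. They are not branch points of $C\to C_0$, because $G$ acts freely on $\PP^1(\F_q)$.

Now suppose that $g\ne1$ and that $g\sigma^i$ fixes $x\in C$. Then $g$ fixes $t(x)$, so $t(x)\notin\PP^1(\F_q)$. The image of $x$ in $C_0$ is thus fixed by $\sigma^i$ but not by $\sigma$. Since $d$ is prime, $\sigma^i=1$.
\end{proof}

The action of $G$ on the first factor of $C\times E$ still has fixed points. We remove them by composing it with translations in the fibres. This is a form of the usual construction of multiple fibres \cite{Og,Sha}. Normally that construction replaces $C\times E$ by a nontrivial $E$-torsor over $C$, but here Lemma \ref{lem:maps} shows that the torsor is trivial.

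\begin{proposition}\label{prop:action}
There is an action of $G$ on $C\times E$ that lifts the action on $C$ and commutes with $\sigma$, such that no element $g\sigma^i$ with $g\ne1$ has a fixed point.
\end{proposition}
\begin{proof}
Let $\Sigma\subset C_0$ be the branch locus of $C\to C_0$ and let $U=C_0\setminus\Sigma$. For $x\in\Sigma$, let $m_x$ be the ramification index above $x$. It divides $n$ and is constant on $\sigma$-orbits. By Lemma \ref{lem:curve}, $\langle\sigma\rangle$ acts freely on $\Sigma$ and fixes a point $Q\in U$. Put $m=dn$ and $A=E[m]$.

We first construct an $A$-torsor over $U$. After fixing a primitive $m$-th root of unity, local monodromy gives an exact sequence
$$H^1(U,A)\xrightarrow{(\res_x)}\bigoplus_{x\in\Sigma}A\xrightarrow{\ \mathrm{sum}\ }A.$$
The automorphism $\sigma$ acts on $H^1(U,A)$ through both $U$ and $A$, and $\res_{\sigma x}(\sigma\beta)=\sigma\,\res_x(\beta)$. Choose elements $b_x\in A$ of order $dm_x$ with $b_{\sigma x}=\sigma b_x$. Their sum is zero, because $N=0$ on $E$. Hence there is a class $\beta$ with $\res_x(\beta)=b_x$ for all $x$. The class $\alpha=N\beta$ is $\sigma$-invariant, and $\res_x(\alpha)=db_x$ has order $m_x$.

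Let $T_0\to U$ be a torsor with class $\alpha$, and mark a point above $Q$. Since $\alpha$ is invariant, $\sigma$ lifts uniquely to an automorphism of $T_0$ that fixes the marked point and satisfies $\sigma(\tau+a)=\sigma(\tau)+\sigma(a)$. By uniqueness, this lift has order $d$.

Let $T$ be the normalization of $C$ in $T_0\times_{C_0}C$. By Abhyankar's lemma, $T\to C$ is an \'etale $A$-torsor. The automorphism $\sigma$ acts on $T$ diagonally. The group $G$ acts through the factor $C$, and commutes with $A$ and $\sigma$. The quotient $T/G$ is the normalization of $C_0$ in $T_0$. Both $T\to C_0$ and $T/G\to C_0$ are \'etale over $U$ and have ramification index $m_x$ above $x\in\Sigma$. Therefore $T\to T/G$ is unramified, and $G$ acts freely on $T$.

Now define
$$Z=(T\times E)/A,\qquad a\cdot(\tau,e)=(\tau+a,e+a).$$
Let $G$ act on $Z$ through $T$, and let $\sigma$ act diagonally. These actions commute and lift those on $C$. Suppose that $g\ne1$ and that $g\sigma^i$ fixes the class of $(\tau,e)$. Lemma \ref{lem:curve} gives $\sigma^i=1$. Then $(g\tau,e)=(\tau+a,e+a)$ for some $a\in A$. This forces $a=0$ and $g\tau=\tau$, which is impossible.

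It remains to identify $Z$ with $C\times E$ compatibly with $\sigma$. Let $\Phi$ be the set of $A$-equivariant morphisms $T\to E$. By the first item of Lemma \ref{lem:maps} it is nonempty, so it is a principal homogeneous space under $M$. The automorphism $\sigma$ acts on $\Phi$ by conjugation, compatibly with its action on $M$. By the second item of the same lemma, some $\varphi\in\Phi$ commutes with $\sigma$. Writing $\bar\tau$ for the image of $\tau$ in $C$, the map
$$Z\to C\times E,\qquad(\tau,e)\mapsto(\bar\tau,\,e-\varphi(\tau)),$$
is then a $\sigma$-equivariant isomorphism over $C$.
\end{proof}

\begin{theorem}\label{thm:polyhedral}
Let $G$ be a polyhedral group. Suppose that $d\,|G|$ divides $q+1$, where $d\in\{2,3\}$ and $q$ is a power of $p$. Then there is a unirational elliptic surface $X$ over $k$ with
$$\pi_1(X)\cong G,\qquad H^1(X,\cO_X)=0,\qquad p_g(X)=\frac{q+1}{d\,|G|}-1.$$
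\end{theorem}
\begin{proof}
By Proposition \ref{prop:action}, $G$ acts freely on $(C\times E)/\langle\sigma\rangle$. The action lifts to the minimal resolution $Y$, where it is again free. Hence $X=Y/G$ is a smooth projective surface, with an elliptic fibration over $\PP^1/G$. By Proposition \ref{prop:Y}, $X$ is unirational and $Y$ is its universal cover. Since $p\nmid|G|$, the space $H^1(X,\cO_X)$ is a summand of $H^1(Y,\cO_Y)=0$. Finally, $1+p_g(X)=\chi(\cO_X)=\chi(\cO_Y)/|G|$.
\end{proof}

\begin{corollary}\label{cor:classification}
A group is the fundamental group of a unirational surface not of general type, in some characteristic, if and only if it is polyhedral. Each polyhedral group occurs in infinitely many characteristics.
\end{corollary}
\begin{proof}
The condition is necessary by Proposition \ref{prop:necessary}. Conversely, Theorem \ref{thm:polyhedral} applies to all primes $p\equiv-1\pmod{2|G|}$, and an elliptic surface is not of general type.
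\end{proof}

When $q+1=d\,|G|$, the surface in Theorem \ref{thm:polyhedral} has geometric genus zero. Some cases are listed in Table \ref{tab:elliptic}.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\hline
$p$ & $q$ & $d$ & $\pi_1(X)$\\
\hline
$3$ & $27$ & $2$ & dihedral of order $14$\\
$5$ & $125$ & $3$ & dihedral of order $42$\\
$7$ & $7$ & $2$ & $\Z/2\times\Z/2$\\
$11$ & $11$ & $2$ & $S_3$\\
$23$ & $23$ & $2$ & $A_4$\\
$47$ & $47$ & $2$ & $S_4$\\
$179$ & $179$ & $3$ & $A_5$\\
\hline
\end{tabular}
\caption{Unirational surfaces with $p_g=0$ from Theorem \ref{thm:polyhedral}.}
\label{tab:elliptic}
\end{table}

\section{Quotients of the Hermitian surface}

In this section we show that Proposition \ref{prop:necessary} does not extend to surfaces of general type. The Hermitian surface $\mathcal H_q$ is unirational by \cite{Sh1}, and it is simply connected because it is a smooth surface in $\PP^3$. Shioda's example \cite{Sh2} is a quotient of a Fermat surface by a diagonal group. We enlarge such a group by a cyclic permutation of three coordinates. That permutation has fixed points on $\mathcal H_q$, which we remove by multiplying the remaining coordinate by a ninth root of unity.

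Throughout the section, $n>1$ is an integer prime to $3$, $r$ is an integer with $r^2+r+1\equiv0\pmod n$, and $q$ is a power of $p$ with $9n\mid q+1$. Choose $\zeta,\eta\in k^*$ of orders $n$ and $9$. Define automorphisms of $\mathcal H_q$ by
\begin{align*}
a(x_0:x_1:x_2:x_3)&=(x_0:\zeta x_1:\zeta^rx_2:\zeta^{r^2}x_3),\\
b(x_0:x_1:x_2:x_3)&=(\eta x_0:x_2:x_3:x_1).
\end{align*}
We have $bab^{-1}=a^r$. The group $\Gamma=\langle a,b\rangle$ has order $9n$, the element $b^3$ is central, and
$$\Gamma/\langle b^3\rangle\cong\Z/n\rtimes\Z/3,$$
where a generator of $\Z/3$ acts as multiplication by $r$. The congruences $(r-1)^2\equiv-3r$ and $r+1\equiv-r^2$ show that $r-1$ and $r^2-1$ are units modulo $n$.

\begin{lemma}\label{lem:fixed}
No element of $\Gamma\setminus\langle b^3\rangle$ has a fixed point on $\mathcal H_q$.
\end{lemma}
\begin{proof}
Write the element as $a^ib^j$.

Case 1, $3\mid j$. Then $\zeta^i\ne1$, and the element is diagonal with entries $\eta^j,\zeta^i,\zeta^{ir},\zeta^{ir^2}$. The last three are distinct, since $r-1$ and $r^2-1$ are units. They differ from $\eta^j$, since their order is greater than one and prime to $3$. So the fixed points in $\PP^3$ are the four coordinate points, and none of them lies on $\mathcal H_q$.

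Case 2, $3\nmid j$. We have $a^lb^ja^{-l}=a^{l(1-r^j)}b^j$, so the element is conjugate to $b^j$. The eigenvalues of $b^j$ are $\eta^j$, which has order nine, and the three cube roots of unity. Its fixed points in $\PP^3$ are therefore $(1:0:0:0)$ and the points $(0:1:\varepsilon:\varepsilon^2)$ with $\varepsilon^3=1$. The form $\sum x_i^{q+1}$ takes the values $1$ and $3$ at these points. Both are nonzero, because $3\mid q+1$ implies $p\ne3$.
\end{proof}

\begin{theorem}\label{thm:frobenius}
The quotient $X=\mathcal H_q/\Gamma$ is a smooth unirational surface of general type with $\pi_1(X)\cong\Z/n\rtimes\Z/3$.
\end{theorem}
\begin{proof}
The fixed locus of the tame automorphism $b^3$ on $\mathcal H_q$ is the smooth curve $x_0=0$. Hence $Y=\mathcal H_q/\langle b^3\rangle$ is smooth. Since $\mathcal H_q$ is simply connected, the map $\mathcal H_q\to Y$ factors through every connected finite \'etale cover of $Y$. Some point of $Y$ has a single preimage in $\mathcal H_q$, so every such cover has degree one. Thus $Y$ is simply connected.

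By Lemma \ref{lem:fixed}, $\Gamma/\langle b^3\rangle$ acts freely on $Y$. Therefore $X$ is smooth and has the stated fundamental group. It is unirational because $\mathcal H_q$ is. Its fundamental group is non-abelian of odd order, hence not polyhedral. By Proposition \ref{prop:necessary}, $X$ is of general type.
\end{proof}

If $p\equiv2\pmod3$, the hypotheses can be met as follows. Let $q_0>2$ be a power of $p$ with odd exponent, and put
\begin{equation}\label{eq:parameters}
q=q_0^3,\qquad n=\frac{q_0^2-q_0+1}{3},\qquad r=-q_0.
\end{equation}
Then $n>1$, and $n$ is prime to $3$ because $q_0^2-q_0+1\equiv3\pmod9$. Moreover $r^2+r+1=3n$, and $q+1=3n(q_0+1)$ is divisible by $9n$. The first cases are listed in Table \ref{tab:hermitian}.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
$p$ & $q$ & $\pi_1(X)$\\
\hline
$5$ & $5^3$ & $\Z/7\rtimes\Z/3$\\
$2$ & $2^9$ & $\Z/19\rtimes\Z/3$\\
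$11$ & $11^3$ & $\Z/37\rtimes\Z/3$\\
\hline
\end{tabular}
\caption{Unirational surfaces of general type from Theorem \ref{thm:frobenius}.}
\label{tab:hermitian}
\end{table}

\begin{corollary}
For every prime $p\not\equiv1\pmod{12}$, infinitely many non-abelian groups occur as fundamental groups of unirational surfaces in characteristic $p$. If $p$ is odd, the surfaces can be chosen with $p_g=0$.
\end{corollary}
\begin{proof}
For $p=2$, use Theorem \ref{thm:frobenius} with the parameters \eqref{eq:parameters}. For odd $p$, take $d=2$ if $p\equiv3\pmod4$, and $d=3$ otherwise, in which case $p\equiv2\pmod3$. If $q$ is a power of $p$ with odd exponent, then $(q+1)/d$ is an even integer. Now apply Theorem \ref{thm:polyhedral} to the dihedral group of that order, and let $q$ grow.
\end{proof}

\end{document}
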